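\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\Ps}{\mathbf{P}}
\newcommand{\C}{\mathbf{C}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}

\numberwithin{equation}{section}

\title{A short proof of the Ciliberto-Di Gennaro conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kloosterman recently showed that a non-factorial nodal quintic threefold with at most $24$ nodes contains a plane and has at least $16$ nodes, or contains a quadric surface and has exactly $24$ nodes. This was the last open case of the Ciliberto-Di Gennaro conjecture. We give a short and elementary proof, based on one lemma of linear algebra. The argument makes no use of the value of the degree, so it proves the conjecture for all $d\geq 3$ at once.
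\end{abstract}

\maketitle

\section{Introduction}
A nodal hypersurface in complex projective space $\Ps^4$ is called factorial if all its Weil divisors are Cartier. Ciliberto and Di Gennaro \cite{CDG} conjectured that, in degree $d$ and up to $2(d-2)(d-1)$ nodes, factoriality can fail only in the presence of a plane or a quadric surface. Cheltsov \cite{ChelFac} showed that it cannot fail with fewer than $(d-1)^2$ nodes. The conjecture itself was settled in five steps: $d=3$ in \cite{FinWer}, $d=4$ in \cite{ChelPac,Shramov}, $d\geq 7$ by Kloosterman \cite{KloMaxNod}, $d=6$ by Kvitko \cite{Kvitko}, and finally $d=5$ by Kloosterman \cite{KloFive}. Our aim is a simpler proof of the last result. Since it takes no more work, we let the degree be arbitrary.

\begin{theorem}\label{thmMain}
Let $X\subset \Ps^4$ be a non-factorial nodal hypersurface of degree $d\geq 3$ with $n\leq 2(d-2)(d-1)$ nodes. Then $X$ contains a plane and $n\geq (d-1)^2$, or $X$ contains a quadric surface and $n=2(d-2)(d-1)$.
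\end{theorem}

For $d=5$ the two numbers are $16$ and $24$, and this is the main theorem of \cite{KloFive}.

We keep the first and the last step of Kloosterman's method \cite{KloMaxNod,KloFive}. The first step produces from the nodes an Artinian Gorenstein algebra $A$ of socle degree $2d-4$ and dimension at most $n$. The last step finds the plane or the quadric, once a suitable set of nodes is known to be a complete intersection. In between, \cite{KloFive} goes through the possible Hilbert functions of $A$. This uses the theorems of Macaulay and Gotzmann, a unimodality theorem from \cite{MNZ}, and a linkage argument for one remaining case. Noether-Lefschetz theory is then needed to show that the plane lies on $X$.

We use none of these tools. Instead we show that every small nonzero subspace of $A$ below the middle degree becomes larger when it is multiplied by the linear forms (Lemma~\ref{lemGrowth}). Applied to the kernel and the image of a linear form, this gives sharp lower bounds for the Hilbert function, so no exceptional Hilbert functions are left to exclude. Noether-Lefschetz theory is avoided by building $A$ from a minimal dependent set of nodes. Such sets already occur in \cite[Proof of Lemma 5.3]{KloMaxNod}; what we exploit is that their linear span can be read off from $A$.

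Lemma~\ref{lemGrowth} has a precursor: in the absence of base points, a Hilbert function decreases strictly once its value is at most the degree. This consequence of Gotzmann's theorem is used in \cite[Section 2]{KloMaxNod}; see also \cite{GreenNL}. Our lemma is a dual statement with about twice the range. Its proof adapts the well-known kernel-or-image argument for Laffey's theorem that two matrices with a commutator of rank one are simultaneously triangularizable \cite{Laffey,Guralnick}. Bounds of the kind we need are also related to the Eisenbud-Green-Harris conjecture, a proof of which was announced in \cite{OAI}. We do not rely on it.

Section~\ref{secGreen} contains a small case of Green's hyperplane restriction theorem, with proof. Section~\ref{secAG} defines the algebra $A$, and Section~\ref{secPf} proves Theorem~\ref{thmMain}. Apart from textbook facts, the only result we quote is the standard criterion for factoriality, Proposition~\ref{prpDefect}.

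\section{A special case of Green's result}\label{secGreen}
Throughout, $S=\C[x_0,\dots,x_4]$. The next lemma is contained in \cite[Theorem 1]{GreenHP}. We prove it by the usual reduction to Borel-fixed subspaces.

\begin{lemma}[Green]\label{lemGreen}
Let $m\geq 1$ and let $W\subset S_m$ be a subspace of codimension at most $2m$. Then there is an $x\in S_1$ such that $W+xS_{m-1}$ has codimension at most one in $S_m$.
\end{lemma}

\begin{proof}
Suppose that $W$ is a counterexample. The counterexamples of the same dimension form a $\mathrm{GL}_5$-stable subset of a Grassmannian. This subset is closed, since failure for a given $x$ is a rank condition. By Borel's fixed point theorem we may therefore assume that $W$ is stable under all invertible substitutions $x_i\mapsto \sum_{j\geq i}t_{ij}x_j$. Then $W$ is spanned by monomials, and a monomial outside $W$ stays outside $W$ when the index of one of its factors is lowered.

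Since $x=x_0$ fails, at least two monomials in $x_1,\dots,x_4$ lie outside $W$. One of them differs from $x_1^m$, so lowering indices gives $x_1^{m-1}x_2\notin W$. Lowering further, we find outside $W$ the $2m+1$ monomials
\[ x_0^ix_1^{m-1-i}x_2\quad (0\leq i\leq m-1),\qquad x_0^ix_1^{m-i}\quad (0\leq i\leq m).\]
This contradicts the bound on the codimension.
\end{proof}

\section{The Artinian Gorenstein algebra of a minimal set of nodes}\label{secAG}
The following criterion is a consequence of \cite{Dimca}; in this form it is stated in \cite[Remark 1.2]{ChelFac}.

\begin{proposition}\label{prpDefect}
A nodal hypersurface of degree $d\geq 3$ in $\Ps^4$ is factorial if and only if its nodes impose independent linear conditions on forms of degree $2d-5$.
\end{proposition}

Let $X=V(F)$ be a non-factorial nodal hypersurface of degree $d\geq 3$. Choose coordinates such that no node lies on $V(x_0)$, and represent each node $p$ by the vector with $x_0(p)=1$. We use an explicit version of the construction in \cite[Proof of Theorem 4.1]{KloMaxNod}.

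\begin{construction}
By Proposition~\ref{prpDefect} there are a set $\Gamma$ of nodes and constants $c_p$, not all zero, such that
\begin{equation}\label{eqRel}
\sum_{p\in \Gamma}c_pf(p)=0\quad\text{for all } f\in S_{2d-5}.
\end{equation}
Take $\Gamma$ minimal with this property, so that every $c_p$ is nonzero. Let $J\subset S$ be the ideal of $\Gamma$. Define $\lambda\colon S_{2d-4}\to \C$ by $\lambda(f)=\sum_{p\in\Gamma} c_pf(p)$, and define a homogeneous ideal $I\subset S$ by
\[ I_k=\{f\in S_k\mid \lambda(fS_{2d-4-k})=0\}\quad\text{for } k\leq 2d-4\]
and $I_k=S_k$ for $k>2d-4$. Put $A=S/I$ and $a_k=\dim A_k$.
\end{construction}

\begin{lemma}\label{lemA} The algebra $A$ has the following properties.
\begin{enumerate}
\item We have $J+(x_0)\subset I$. Moreover $\dim A\leq \#\Gamma$, with equality if and only if $I=J+(x_0)$.
\item The forms in $I_{d-1}$ have no common zero in $\Ps^4$.
\item We have $I_1=J_1\oplus \C x_0$.
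\item We have $A_{2d-4}\cong\C$, and the pairings $A_k\times A_{2d-4-k}\to A_{2d-4}$ are perfect.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $J\subset I$, and (\ref{eqRel}) says that $x_0\in I$. Since $x_0$ is not a zero divisor on $S/J$, the vector space $S/(J+(x_0))$ has dimension $\#\Gamma$.

(2) The space $I_{d-1}$ contains $x_0^{d-1}$ and the partial derivatives of $F$.

(3) Let $y\in I_1$ and pick $q\in\Gamma$. After subtracting a multiple of $x_0$ we may assume that $y(q)=0$. The constants $c_py(p)$ then give a relation of the form (\ref{eqRel}) on $\Gamma\setminus\{q\}$. By minimality they all vanish, so $y\in J$.

(4) This is immediate from the definition of $I$, provided that $\lambda\neq 0$. If $\lambda=0$, then $\dim J_1=4$ by (3). So $\Gamma$ is a single point, and (\ref{eqRel}) fails for $f=x_0^{2d-5}$.
\end{proof}

We refer to (4) as \emph{duality}. It implies that $a_k=a_{2d-4-k}$. Since $A$ is generated by $A_1$, it also implies that $uA_j\neq 0$ whenever $0\neq u\in A_k$ and $0\leq j\leq 2d-4-k$.

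\section{Proof of the Theorem}\label{secPf}
We keep the notation of Section~\ref{secAG} and assume from now on that $X$ has at most $2(d-2)(d-1)$ nodes. The theorem will be an easy consequence of the following description of $\Gamma$.

\begin{proposition}\label{prpCI}
We have $J=(f_1,f_2,f_3,f_4)$ and $\#\Gamma=\prod\deg f_i$, where the degrees of the forms $f_i$ are either $(1,1,d-1,d-1)$, or $(1,2,d-2,d-1)$ with $d\geq 4$.
\end{proposition}

We need three lemmas. For a subspace $U\subset A_k$ we write $A_1U\subset A_{k+1}$ for the span of the products $yu$ with $y\in A_1$ and $u\in U$.

\begin{lemma}\label{lemOne}
If $k\leq d-3$ and $0\neq u\in A_k$, then $\dim A_1u\geq 2$.
\end{lemma}

\begin{proof}
Otherwise $u$ is annihilated by four independent linear forms, hence by the ideal $P$ of a point of $\Ps^4$. By Lemma~\ref{lemA}(2) we have $S_{d-1}=P_{d-1}+I_{d-1}$. Hence $uA_{d-1}=0$, which contradicts duality.
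\end{proof}

\begin{lemma}\label{lemGrowth}
Let $k\leq d-3$ and let $U\subset A_k$ be a subspace with $0<\dim U\leq 2d-4$. Then $\dim A_1U>\dim U$.
\end{lemma}

\begin{proof}
Let $U$ be a counterexample of minimal dimension. Put $V=A_1U$ and $m=2d-5-k\geq d-2$. By duality the space $W=\{g\in S_m\mid gV=0\}$ has codimension $\dim V\leq 2d-4\leq 2m$. Choose $x$ as in Lemma~\ref{lemGreen}. The space
\[ K=\{v\in V\mid xv=0\}\]
is annihilated by $W+xS_{m-1}$, so $\dim K\leq 1$ by duality. If $u\in U$ and $xu=0$, then $A_1u\subset K$, and hence $u=0$ by Lemma~\ref{lemOne}. As $\dim V\leq \dim U$, multiplication by $x$ is an isomorphism $U\to V$.

Again by Lemma~\ref{lemOne}, there is a $y\in S_1$ such that the endomorphism $x^{-1}y$ of $U$ is not a scalar. Let $t$ be one of its eigenvalues and put $w=y-tx$. The kernel $N$ and the image $M$ of $x^{-1}w\colon U\to U$ are nonzero proper subspaces of $U$. By minimality, the lemma holds for both of them.

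Since $w$ annihilates $A_1N\subset V$, we have
\[ \dim xwU=\dim wV\leq \dim V-\dim A_1N<\dim U-\dim N=\dim wU.\]
So $x$ annihilates a nonzero element of $wU\subset V$. As $\dim K\leq 1$, this means that $K\subset wU$. From $xM=wU$ we get
\[ xA_1M=wV=xwU,\]
and therefore $A_1M\subset wU+K=wU=xM$. Thus $\dim A_1M\leq \dim M$, a contradiction.
\end{proof}

\begin{lemma}\label{lemBounds} The Hilbert function of $A$ satisfies the following bounds.
\begin{enumerate}
\item We have $a_k\geq k+1$ for $0\leq k\leq d-2$. Hence $\dim A\geq (d-1)^2$.
\item If $a_1\geq 3$, then $a_k\geq 2k+1$ for $0\leq k\leq d-3$, and $a_{d-2}\geq 2d-4$. Hence $\dim A\geq 2(d-2)(d-1)$.
\end{enumerate}
\end{lemma}

For $d=5$ these lower bounds read $(1,2,3,4,3,2,1)$ and $(1,3,5,6,5,3,1)$.

\begin{proof}
The bounds for $\dim A$ follow from those for the $a_k$ by summation, using $a_k=a_{2d-4-k}$. Lemma~\ref{lemGrowth} gives
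\begin{equation}\label{eqStep}
a_{k+1}>\min(a_k,2d-4)\quad\text{for } 0\leq k\leq d-3.
\end{equation}
Since $a_0=1$, this proves (1).

For (2), suppose that $a_k\leq 2k$ for some $k$ with $1\leq k\leq d-3$, and take the smallest such $k$. Then (\ref{eqStep}) forces $a_{k-1}=2k-1$ and $a_k=2k$. We use the dimension count behind Hopf's lemma on bilinear maps. The Segre variety $\Ps(A_1)\times\Ps(A_{k-1})$ has dimension at least $2k$, and the condition $wu=0$ is given on it by $2k$ linear equations. So there is a nonzero $w\in A_1$ such that $w\colon A_{k-1}\to A_k$ has a nonzero kernel $N$. The image $M$ of this map is nonzero by duality. The next map $w\colon A_k\to A_{k+1}$ annihilates $A_1N$ and has image $A_1M$. Applying Lemma~\ref{lemGrowth} to $N$ and to $M$, we obtain
\[ a_k\geq \dim A_1N+\dim A_1M\geq \dim N+\dim M+2=2k+1,\]
a contradiction. In particular $a_{d-3}\geq 2d-5$, and (\ref{eqStep}) gives $a_{d-2}\geq 2d-4$.
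\end{proof}

\begin{proof}[Proof of Proposition~\ref{prpCI}]
It suffices to find $f_1,\dots,f_4\in J$ of the stated degrees, without common zero on $V(x_0)$, such that $\prod\deg f_i\leq \dim A$. Indeed, $S/(x_0,f_1,\dots,f_4)$ then has dimension $\prod\deg f_i$ and surjects onto $A$. Hence
\[ (x_0,f_1,\dots,f_4)=J+(x_0)=I\]
and $\#\Gamma=\prod \deg f_i$. Modulo $(f_1,\dots,f_4)$, every form in $J$ is then equal to $x_0g$ for a form $g$ of smaller degree, and $g$ again vanishes on $\Gamma$. So $J=(f_1,\dots,f_4)$ by induction on the degree.

Suppose that $a_1\leq 2$. By Lemma~\ref{lemA}(3) there are independent linear forms $f_1,f_2\in J$. The line $V(x_0,f_1,f_2)$ contains no node, so two general linear combinations $f_3,f_4$ of the partial derivatives of $F$ have no common zero on it. By Lemma~\ref{lemBounds}(1) these four forms are as required.

Suppose that $a_1\geq 3$. Since $\dim A\leq\#\Gamma\leq 2(d-2)(d-1)$, all the bounds in Lemma~\ref{lemBounds}(2) are attained, and $I=J+(x_0)$. In particular $a_{d-2}=2d-4$, which rules out $d=3$. So $d\geq 4$, $a_1=3$ and $a_2\leq 5$. Let $f_1$ span $J_1$, and let $\bar J$ be the image of $J$ in $R=S/(x_0,f_1)$, a polynomial ring in three variables. Then $A=R/\bar J$, and $\bar J$ contains a nonzero quadric $Q$. The dimension $2k+1$ of $(R/QR)_k$ equals $a_k$ for $k\leq d-3$, and equals $a_k+1$ for $k=d-2$. Hence, in degrees at most $d-2$, the ideal $\bar J$ agrees with $(Q,C)$ for a form $C$ of degree $d-2$ not divisible by $Q$.

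Assume that $Q$ and $C$ have a common linear factor $z$. Then $(A/zA)_k=(R/zR)_k$ has dimension $k+1$ for $k\leq d-2$, so that
\[ \dim zA_{d-4}=(2d-5)-(d-2)=d-3=(2d-4)-(d-1)=\dim zA_{d-3}.\]
This contradicts Lemma~\ref{lemGrowth} for $U=zA_{d-4}$. Thus $Q$ and $C$ are coprime. Lift them to forms $f_2,f_3\in J$. The set $V(x_0,f_1,f_2,f_3)$ is finite and contains no node, so a general linear combination $f_4$ of the partial derivatives of $F$ has no zero on it. Finally, $\prod\deg f_i=2(d-2)(d-1)=\dim A$.
\end{proof}

We finish as in \cite{KloMaxNod}, by showing that $F\in J^2$.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Let $f_1,\dots,f_4$ be as in Proposition~\ref{prpCI}, and write $F=\sum g_if_i$ with forms $g_i$. In the chart $x_0=1$ the $f_i$ generate the maximal ideal of the local ring at each $p\in\Gamma$, so their differentials at $p$ are independent. Since
\[ 0=\mathrm{d}F(p)=\sum g_i(p)\,\mathrm{d}f_i(p),\]
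each $g_i$ vanishes on $\Gamma$. Hence $F\in J^2$. If $2\deg f_3>d$, then comparing degrees gives $F\in (f_1,f_2)$.

The inequality $2\deg f_3>d$ fails only when $d=4$ and the degrees are $(1,2,2,3)$. In that case $F$ is, modulo $f_1$, a quadratic form in $f_2,f_3$ with constant coefficients. Such a form factors, so after a change of basis of $\C f_2+\C f_3$ we again have $F\in(f_1,f_2)$.

Thus $X$ contains the surface $V(f_1,f_2)$. If the degrees are $(1,1,d-1,d-1)$, then this surface is a plane and $n\geq\#\Gamma=(d-1)^2$. Otherwise it is a quadric surface and $n\geq \#\Gamma=2(d-2)(d-1)$, so that $n=2(d-2)(d-1)$.
\end{proof}

\end{document}
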